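\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\let\eps=\varepsilon
\let\phi=\varphi
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\GG}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\newtheorem*{que}{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Returning geodesics on Finsler spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finsler metrics are constructed on the two-sphere such that all geodesics
issuing from a point come back to it but their first return times are unbounded.
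This answers the Finsler versions of two questions of Besse in the lowest possible dimension.
\end{abstract}

\maketitle

\section{Introduction}
Let $x$ be a point in a closed Riemannian or Finsler manifold~$M$.
The {\it first return time\/} of a unit vector $v\in T_xM$ is
$$
\ell_x(v):=\inf\{t>0\mid \exp_x(tv)=x\}\in(0,\infty].
$$
In the terminology of Besse~\cite[Definitions 7.7]{Be}, $M$ is a
{\it $Z^x$-manifold\/} if $\ell_x$ is finite everywhere. It is a
{\it $Y^x_l$-manifold\/} for some $l>0$ if $\exp_x(lv)=x$ for all unit vectors~$v$.

The existence of a common return time has strong topological consequences.
They were found by B\'erard-Bergery~\cite{BB} in the Riemannian case and
extended to all Reeb flows on spherical cotangent bundles by
Frauenfelder, Labrousse, and Schlenk~\cite{FLS}. It is therefore natural to
compare the two conditions, see~\cite[Questions 7.70 and 7.71]{Be}.

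\begin{que}
Is every $Z^x$-manifold a $Y^x_l$-manifold for some $l>0$?
Is the function $\ell_x$ at least bounded on a $Z^x$-manifold?
\end{que}

These problems were taken up in~\cite{CKS, Ba} in connection with the refocusing
of light rays. Bauermeister~\cite{Ba} proved that the answers are
positive for real analytic Riemannian metrics. Besse's formulation is Riemannian,
but both questions make equal sense for Finsler metrics, as do other problems
from that book, cf.~\cite[\S 8.9]{BM}.

We show that both answers are negative for Finsler metrics on a surface.
The examples are $C^\infty$-small perturbations of the round metric on~$S^2$.
In fact, given a countable subset $X$ of the equator, one can arrange that
every geodesic starting in $X$ passes through {\it all\/} points of~$X$,
whereas $\ell_x$ is unbounded for each $x\in X$. At the same time, the geodesic flow
can be made ergodic with only two closed orbits, see Theorem~\ref{main}.
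Our metrics are not reversible, and we do not decide the question for Riemannian surfaces.

The construction uses the approximation by conjugation method of Anosov and Katok~\cite{AK}.
Katok~\cite{Ka} applied this method to obtain ergodic Finsler metrics on $S^2$
with two closed geodesics, and that part of our argument is his.
The new point is that a Finsler metric with periodic geodesic flow can be perturbed so
that a compact part of the circle of directions at $x$, cut into short arcs,
returns to a small neighbourhood of the two equatorial directions.
These returns do not form cycles and hence can be kept exact under all further perturbations.

\subsection*{Organisation of the paper}
Section~\ref{Katok} describes Katok's flows in suitable coordinates.
Two statements about area preserving maps of an annulus are proved in Section~\ref{Annulus}.
The metrics are constructed in Section~\ref{Returns}.

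\subsection*{Conventions}
Convergence of maps and forms refers to the $C^\infty$-topology unless another one is named.
An {\it arc\/} is a smoothly embedded compact interval of positive length.
For a surface $U$ with an area form, $\Ham(U)$ is the group of time-one maps of
compactly supported Hamiltonians.

\section{Katok flows}
\label{Katok}

\subsection{Finsler metrics and contact forms}
\label{Finsler}
Let $Y=ST^*S^2$ with its standard co-oriented contact structure.
The fibre over $x\in S^2$ is a Legendrian circle, which will be denoted by~$\Lambda_x$.
The round metric identifies $Y$ with the unit (co)tangent bundle and
defines a contact form $\lambda_0$ on it.

Every other contact form for this co-oriented structure is $\lambda=\lambda_0/H$ for a function $H>0$.
If $H$ is extended to the non-zero covectors as a homogeneous function of degree one,
then $\lambda$ corresponds to the restriction of the Liouville form to $\{H=1\}$.
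For $\lambda$ close to $\lambda_0$, this hypersurface is fibrewise strongly convex.
It is then the unit cosphere bundle of a Finsler metric close to the round one.
The unit speed geodesics of that metric are the projections of the orbits of the
Reeb flow~$\phi^\lambda_t$. So a geodesic from $x$ to $y$ is the same thing as
a Reeb chord from $\Lambda_x$ to~$\Lambda_y$.

We will change contact forms by contactomorphisms and keep the fibres fixed. Note that
\begin{equation}
\label{conj}
\phi^{g^*\lambda}_t=g^{-1}\circ\phi^\lambda_t\circ g
\end{equation}
for every co-orientation preserving contactomorphism~$g$.

\subsection{The torus action}
The torus $\T=(\R/2\pi\Z)^2$ acts on $Y$ preserving~$\lambda_0$.
Namely, $(s,\theta)\in\T$ acts by the time-$s$ map of the round geodesic flow
followed by the eastward rotation through the angle $\theta$ about the polar axis.
Let $u:Y\to[-1,1]$ be the angular momentum, that is, the value of $\lambda_0$
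on the generator of the rotations. The set $\Gamma:=\{|u|=1\}$ consists of the
two lifts of the equator. Put $Y^\circ:=Y-\Gamma$.

An oriented great circle other than the equator crosses the equator
northwards exactly once. Hence, $Y^\circ\cong(-1,1)\times\T$ with coordinates $(u,s,\theta)$,
where $\theta$ is the longitude of that crossing and $s$ is the time elapsed since.
The torus acts by translations and
$$
\lambda_0=ds+u\,d\theta .
$$
If $x$ is a point on the equator with longitude $\theta_x$, then
\begin{equation}
\label{fibre}
\Lambda_x\cap Y^\circ=\{s=0,\ \theta=\theta_x\}\cup\{s=\pi,\ \theta=\theta_x+\pi\}.
\end{equation}

The {\it Katok forms\/}~\cite{Ka, Zi} are
$$
\lambda_a:=\frac{\lambda_0}{1+au},\qquad |a|<1.
$$
The Reeb flow $\phi^a_t$ of $\lambda_a$ is the action of the one-parameter subgroup $t\mapsto(t,at)$ of~$\T$.

\begin{exm}
\label{KatokReturn}
Let $x$ lie on the equator. By~\eqref{fibre}, a point of $\Lambda_x\cap Y^\circ$ can return to $\Lambda_x$
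under $\phi_t^a$ only if $(2t,2at)=0$ in~$\T$. If $a$ is irrational, this never happens for $t>0$.
If $a=p/q$ in lowest terms with $q>0$, then there is no return for $0<t<\pi q$, and
the whole fibre is back at time~$2\pi q$.
\end{exm}

Let $\GG$ be the group of contactomorphisms of $Y$ equal to the identity near~$\Gamma$.
Our metrics will be limits of forms from the set
$$
\PP:=\{g^*\lambda_a\mid g\in\GG,\ a\in\mathbb Q\cap(-1,1)\}.
$$

\subsection{The annulus of periodic orbits}
\label{Quotient}
Let $A:=(-1,1)\times\R/2\pi\Z$ with coordinates $(w,\sigma)$ and area form $dw\wedge d\sigma$.
The level sets of $w$ and $\sigma$ are called {\it parallels\/} and {\it meridians},
and the translations in $\sigma$ are called {\it rotations}.

For $a=p/q$ in lowest terms, define $\pi_a:Y^\circ\to A$ by
$$
w=\frac{u+a}{1+au},\qquad \sigma=q\theta-ps.
$$
The fibres of $\pi_a$ are the orbits of $\phi^a_t$ in $Y^\circ$, all of which have minimal period~$2\pi q$.
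A direct computation gives
$$
\lambda_a=ds+\frac{w-a}{q(1-a^2)}\,d\sigma .
$$
Thus, $\lambda_a$ is a connection form on this circle bundle, and its curvature
is a constant multiple of the area form. We need three consequences.

\begin{enumerate}
\item[(K1)] Every rotation of $A$ is covered by an element of~$\T$.
\item[(K2)] Every $h\in\Ham(A)$ is covered by some $\widehat h\in\GG$ preserving~$\lambda_a$.
(Use a constant multiple of the pull-back of the Hamiltonian as a contact Hamiltonian.)
\item[(K3)] The restriction of $\pi_a$ to a Legendrian curve is an immersion.
If two Legendrian arcs project diffeomorphically onto the same arc,
then one of them is the image of the other under some $\phi^a_t$,
by the uniqueness of horizontal lifts.
\end{enumerate}

\section{Area preserving maps of the annulus}
\label{Annulus}

\subsection{Copying a curve piece by piece}
We start with a standard fact.

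\begin{lem}
\label{arcs}
Let $(U,\omega)$ be a connected surface with an area form. For every $r$, the group $\Ham(U)$
acts transitively on ordered collections of $r$ pairwise disjoint arcs.
\end{lem}

\begin{proof}
Any two such collections are smoothly isotopic because the arcs can be shrunk
and then moved around. Let $V_t$ be the velocity field of an isotopy.
The restriction of $\omega(\cdot,V_t)$ to each arc is exact. So there is a smooth family
of compactly supported functions whose differentials are equal to $\omega(\cdot,V_t)$
at all points of the arcs. Its Hamiltonian flow extends the isotopy.
\end{proof}

The next result says that the two ends of a meridian can be made to contain
rotated copies of all pieces of a given curve.

\begin{prop}
\label{copy}
Let $B=\{|w|\le b\}\subset A$, where $\frac12<b<1$, and let $J$ be the part of a meridian lying outside~$B$.
Let $c:P\to B$ be an immersion of a finite disjoint union of compact intervals.
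Then there exist a map $h\in\Ham(A)$, a subdivision of $P$ into compact intervals $K_1,\dots,K_r$,
and pairwise disjoint arcs $L_1,\dots,L_r\subset J$ such that $c$ embeds each $K_i$
and $h(L_i)$ is the image of $h(c(K_i))$ under a rotation.
\end{prop}

\begin{proof}
{\it Step 1: making room.}
Choose a compactly supported function $\chi\ge 0$ on $(-1,1)$ that is positive on $[-b,b]$.
The flow of the Hamiltonian $\chi(w)\sin\sigma$ is given by
$$
\dot w=-\chi(w)\cos\sigma,\qquad \dot\sigma=\chi'(w)\sin\sigma .
$$
It preserves the meridians $\{\sigma=0\}$ and $\{\sigma=\pi\}$. After a sufficiently long time,
it moves $B\cap\{\sigma=0\}$ into $\{w<-b\}$ and $B\cap\{\sigma=\pi\}$ into $\{w>b\}$.
Let $h_1$ be the flow map at such a time. For a small $\delta\in(0,\pi)$, the compact set $h_1(B)$
is disjoint from the closed strips
$$
D_+:=\{w\ge-\tfrac12,\ 0\le\sigma\le\delta\},\qquad
D_-:=\{w\le\tfrac12,\ \pi\le\sigma\le\pi+\delta\}.
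$$
This remains true after a small perturbation of~$h_1$.

\smallskip
{\it Step 2: general position.}
We may assume that the curve $\gamma:=h_1\circ c$ meets each parallel at finitely many values of the parameter.
Indeed, for small $\beta\in\R^2$, the map
$$
(w,\sigma)\longmapsto(w+\beta_1\sin\sigma+\beta_2\cos\sigma,\ \sigma)
$$
agrees near $h_1(B)$ with an element of $\Ham(A)$ close to the identity.
After composing $h_1$ with it, the derivative of $w$ along the curve becomes
$$
w'+(\beta_1\cos\sigma-\beta_2\sin\sigma)\,\sigma' .
$$
Since $\gamma$ is an immersion, this expression can vanish only where $\sigma'\ne0$,
and there its differential in $\beta$ is non-zero. By Sard's theorem, for almost every $\beta$ all its zeros on $P$
are simple. Then $w\circ\gamma$ has finitely many critical points and so its level sets are finite.

Measure lengths with the metric $dw^2+d\sigma^2$ and set
$$
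\mu(\eps):=\sup_{w_0}\ \mathrm{length}\bigl(\gamma|_{\{|w\circ\gamma-w_0|\le2\eps\}}\bigr).
$$
The push-forward of the length measure by $w\circ\gamma$ is finite and has no atoms.
Hence, its distribution function is uniformly continuous and $\mu(\eps)\to0$ as $\eps\to0$.

\smallskip
{\it Step 3: packing.}
Subdivide $P$ into intervals $K_1,\dots,K_r$ on which $\gamma$ has length between $\eps/2$ and~$\eps$.
Here $\eps<\frac12$ is so small that this is possible, $\gamma$ embeds each $K_i$, and $4\mu(\eps)<\delta$.

Call two indices $i$ and $j$ adjacent if the intervals $w(\gamma(K_i))$ and $w(\gamma(K_j))$ intersect.
Fix $i$ and a point $w_0\in w(\gamma(K_i))$. If $j$ is adjacent to $i$, then $\gamma(K_j)\subset\{|w-w_0|\le2\eps\}$.
Therefore the number of indices adjacent to $i$, including $i$ itself, is at most
$N:=\lfloor 2\mu(\eps)/\eps\rfloor$. So we can choose numbers $n_i\in\{0,\dots,N-1\}$ one by one
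in such a way that distinct adjacent indices get distinct numbers.

Put $\sigma_i=0$ if $\gamma(K_i)$ meets $\{w\ge0\}$, and $\sigma_i=\pi$ otherwise.
Let $C_i$ be a rotated copy of $\gamma(K_i)$ lying in the strip
$$
\sigma_i+2n_i\eps\le\sigma\le\sigma_i+(2n_i+1)\eps .
$$
Since $2N\eps\le4\mu(\eps)<\delta$ and $\eps<\frac12$, each $C_i$ is contained in $D_+$ or in~$D_-$.
The arcs $C_i$ are pairwise disjoint. They are separated by the coordinate $\sigma$ if the indices are adjacent
and by the coordinate $w$ if they are not.

\smallskip
{\it Step 4: moving the meridian.}
The complement of $h_1(B)$ has two components $U_\pm=h_1(\{\pm w>b\})$.
Each $C_i$ lies in one of them, and each of them contains one half of~$h_1(J)$.
Choose pairwise disjoint arcs $L_i\subset J$ so that $h_1(L_i)$ and $C_i$ are in the same component.
By Lemma~\ref{arcs}, there is a map $h_2\in\Ham(A)$ supported in $U_+\cup U_-$
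with $h_2(h_1(L_i))=C_i$ for all~$i$. It does not move~$\gamma$, so $h=h_2\circ h_1$ has the required properties.
\end{proof}

\subsection{Equidistribution of parallels}
The following lemma is needed only for ergodicity. It is a familiar ingredient of the Anosov--Katok
method, cf.~\cite{AK, Ka} and, for the use of quarter turns,~\cite{FS}.
For a function $F$ on $A$, let $\Pi F$ denote its average along the parallels and $\overline F$ its mean value.

\begin{lem}
\label{equi}
For any bounded continuous functions $F_1,\dots,F_n$ on $A$, there is a map $h\in\Ham(A)$
for which all the functions $\Pi(F_j\circ h^{-1})-\overline{F_j}$ are as small in $L^2(A)$ as we wish.
\end{lem}

\begin{proof}
Rescale the coordinates so that $A=(0,1)\times\R/\Z$. Cut $A$ along $N$ equally spaced meridians
and perform a quarter turn in each piece:
$$
\kappa_N\Bigl(r,\frac{i+t}{N}\Bigr):=\Bigl(t,\frac{i+1-r}{N}\Bigr),\qquad 0<r,t<1,\quad 0\le i<N.
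$$
Then
$$
\Pi(F_j\circ\kappa_N)(r)=\int_0^1\frac1N\sum_{i=0}^{N-1}F_j\Bigl(t,\frac{i+1-r}{N}\Bigr)\,dt,
$$
which tends to $\overline{F_j}$ pointwise and in $L^2$ by dominated convergence.

It remains to find $h^{-1}\in\Ham(A)$ that agrees with $\kappa_N$ outside a set of small area.
This can be done in each piece separately, so consider the quarter turn of the square $\{|\xi|,|\eta|<1\}$.
It preserves the function $G=(\xi^{2l}+\eta^{2l})^{1/l}$ and therefore acts on each level curve
as a time shift of the Hamiltonian flow of~$G$. The time does not depend on the level because
$G$ is homogeneous of degree two. Take $l$ large and replace $G$ by $\rho\circ G$, where $\rho$
is constant near $0$, vanishes near $[1,\infty)$, and has derivative $1$ on most of~$(0,1)$.
\end{proof}

\section{Construction of the metrics}
\label{Returns}

\subsection{Triangular sequences}
A sequence of pairs of arcs $(K_i,L_i)$, $i=1,\dots,m$, in $Y^\circ$ is called {\it triangular\/} if
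\begin{equation}
\label{triang}
L_j\cap\bigl(K_1\cup\dots\cup K_j\cup L_1\cup\dots\cup L_{j-1}\bigr)=\varnothing
\quad\text{for all } j.
\end{equation}
Note that $L_j$ is allowed to meet the arcs $K_i$ with $i>j$.

A small displacement of a Legendrian can be undone by a contactomorphism supported away from
any compact set disjoint from it. This was used in~\cite[\S 2.4]{CN} to turn approximate relations between
disjoint Legendrians into exact ones. Condition~\eqref{triang} lets us do so repeatedly.

\begin{lem}
\label{correct}
Let $(K_i,L_i)$, $i=1,\dots,m$, be a triangular sequence and let $\psi_i$ be contactomorphisms of $Y$ with $\psi_i(K_i)=L_i$.
Suppose that contactomorphisms $\psi_{i,k}$ converge to $\psi_i$ as $k\to\infty$.
Then there are $e_k\in\GG$ converging to the identity such that
$$
e_k^{-1}\circ\psi_{i,k}\circ e_k\,(K_i)=L_i
$$
for all $i$ and all sufficiently large~$k$.
\end{lem}

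\begin{proof}
Conjugating all $\psi_{i,k}$ by a sequence tending to the identity preserves the assumptions.
Arguing by induction, we may thus suppose that $\psi_{i,k}(K_i)=L_i$ for $i<j$ and
have to achieve the same for $i\le j$.

By~\eqref{triang}, the arc $L_j$ has a neighbourhood $V$ with compact closure in $Y^\circ$ that is disjoint from
$K_1,\dots,K_j$ and $L_1,\dots,L_{j-1}$. The maps $\psi_{j,k}\circ\psi_j^{-1}$ tend to the identity.
Hence, for large $k$ they are generated by time dependent contact Hamiltonians tending to zero.
(In a standard neighbourhood of the Legendrian graph of the identity, the graph of such a map is the $1$-jet
of a small function $f$, and the $1$-jets of $tf$, $0\le t\le1$, are again graphs of contactomorphisms.)
Multiply these Hamiltonians by a fixed function supported in $V$ and equal to $1$ near~$L_j$.
The resulting time-one maps $e_k\in\GG$ are supported in $V$, tend to the identity, and satisfy
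$$
e_k(L_j)=\psi_{j,k}\circ\psi_j^{-1}(L_j)=\psi_{j,k}(K_j)
$$
for large~$k$. Since $e_k$ is the identity on $K_1,\dots,K_j$ and $L_1,\dots,L_{j-1}$, conjugation by $e_k$
gives the required equality for $i=j$ and preserves it for $i<j$.
\end{proof}

\subsection{Perturbations of periodic flows}
Fix a non-empty, at most countable subset $X=\{x_1,x_2,\dots\}$ of the equator.
(Repetitions in this list are allowed.)

\begin{df}
A {\it return system\/} for a contact form $\lambda$ is a finite, possibly empty, sequence of triples $(K_i,L_i,t_i)$
with the following properties. Each of $K_i$ and $L_i$ is an arc in $\Lambda_x\cap Y^\circ$ for some $x\in X$
depending on the arc, the sequence $(K_i,L_i)$ is triangular, $t_i>0$, and
$$
\phi^\lambda_{t_i}(K_i)=L_i.
$$
A return system {\it extends\/} another one if it contains the latter as an initial segment, with the same times.
\end{df}

\begin{lem}
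\label{step}
Let $\lambda=g^*\lambda_a$ with $g\in\GG$ and rational $a$, and let $S=(K_i,L_i,t_i)_{i\le m}$ be a return system for~$\lambda$.
Suppose that its arcs are continued to a triangular sequence $(K_i,L_i)_{i\le m'}$, $m'\ge m$, of arcs in the fibres over $X$, and that
$$
\tau_i(g(K_i))=g(L_i)\quad\text{for some }\tau_i\in\T,\qquad m<i\le m'.
$$
Let $a_k\ne a$ be rational numbers tending to~$a$. Then there are $g_k\in\GG$ tending to $g$ such that, for large $k$,
the form $g_k^*\lambda_{a_k}$ has a return system with arcs $(K_i,L_i)_{i\le m'}$ extending~$S$.
In particular, $g_k^*\lambda_{a_k}\to\lambda$.
\end{lem}

\begin{proof}
The denominators $q_k$ of $a_k=p_k/q_k$ tend to infinity. The subgroup
$$
\{(t,a_kt)\mid t>0\}=\{q_k\theta=p_ks\}\subset\T
$$
passes within distance $\pi/q_k$ of every point of~$\T$. So for $i>m$ there are times $t_{i,k}>0$ with
$\phi^{a_k}_{t_{i,k}}\to\tau_i$. For $i\le m$, the same holds with $t_{i,k}:=t_i$ and $\tau_i:=\phi^a_{t_i}$.
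Apply Lemma~\ref{correct} to
$$
\psi_i=g^{-1}\circ\tau_i\circ g\quad\text{and}\quad\psi_{i,k}=g^{-1}\circ\phi^{a_k}_{t_{i,k}}\circ g,
$$
and put $g_k:=g\circ e_k$. By~\eqref{conj}, the triples $(K_i,L_i,t_{i,k})$ form a return system for~$g_k^*\lambda_{a_k}$.
\end{proof}

The map $g$ in this lemma is not determined by~$\lambda$. By (K2), it can be replaced by $\widehat h\circ g$
for any $h\in\Ham(A)$, however large. We use this freedom in two ways.

\begin{prop}
\label{cover}
Let $S$ be a return system for $\lambda\in\PP$. Let $x,y\in X$ and $P=\Lambda_x\cap\{|u|\le u_0\}$, where $0<u_0<1$.
Then every neighbourhood of $\lambda$ contains a form in $\PP$ with a return system extending $S$
in which the arcs $K_i$ with $L_i\subset\Lambda_y$ cover~$P$.
\end{prop}

\begin{proof}
Write $\lambda=g_0^*\lambda_a$. Choose $B=\{|w|\le b\}$, $b>\frac12$, so large that $\pi_a^{-1}(B)$ contains
the support of $g_0$, the set $P$, and all arcs of~$S$. Then $g_0$ preserves $\pi_a^{-1}(B)$.
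By (K3), the map $c:=\pi_a\circ g_0|_P$ is an immersion of two intervals into~$B$.
The half-fibre $\{s=0,\ \theta=\theta_y\}\subset\Lambda_y$ projects diffeomorphically onto a meridian.
Let $J$ be the part of that meridian outside $B$, and identify $J$ with its preimage in the half-fibre.
Note that $g_0$ is the identity there.

Proposition~\ref{copy} provides a map $h\in\Ham(A)$, arcs $K_i$ covering $P$, and pairwise disjoint arcs $L_i\subset J\subset\Lambda_y$.
Append these pairs to the arcs of~$S$. The new sequence is triangular because the new arcs $L_i$
lie outside $\pi_a^{-1}(B)$ and all other arcs lie inside.

Put $g:=\widehat h\circ g_0$, so that $g^*\lambda_a=\lambda$. For every new pair, the Legendrian arcs $g(K_i)$ and $g(L_i)$
project diffeomorphically onto the arcs $h(c(K_i))$ and $h(L_i)$, which differ by a rotation.
By (K1) and (K3), there is an element of $\T$ taking $g(K_i)$ to~$g(L_i)$. Now Lemma~\ref{step} applies.
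\end{proof}

Fix a sequence $f_1,f_2,\dots$ that is dense in the space of continuous functions on~$Y$.
For a contact form $\lambda$, let $\nu_\lambda$ be the probability measure proportional to $|\lambda\wedge d\lambda|$.
Denote by $\OO_n$ the set of contact forms satisfying the following conditions:
\begin{enumerate}
\item[(a)] For each $j\le n$, there is a point $z\in\Lambda_{x_j}$ such that $\phi^\lambda_t(z)\notin\Lambda_{x_j}$ for $1\le t\le n$.
\item[(b)] $\phi^\lambda_t(z)\ne z$ if $|u(z)|\le1-\frac1n$ and $1\le t\le n$.
\item[(c)] There is a time $T>0$ such that
$$
\Bigl\|\frac1T\int_0^Tf_j\circ\phi^\lambda_t\,dt-\int_Yf_j\,d\nu_\lambda\Bigr\|_{L^2(\nu_\lambda)}<\frac1n
\quad\text{for all } j\le n.
$$
\end{enumerate}
The set $\OO_n$ is open because the flow on compact time intervals and the measure depend continuously on~$\lambda$.

\begin{prop}
\label{long}
Let $S$ be a return system for $\lambda\in\PP$ and let $n\ge1$. Then every neighbourhood of $\lambda$
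contains a form in $\PP\cap\OO_n$ for which $S$ is a return system.
\end{prop}

\begin{proof}
Write $\lambda=g_0^*\lambda_a$. Let $F_j$ be the function on $A$ obtained by averaging $f_j\circ g_0^{-1}$
over the fibres of~$\pi_a$. If $g=\widehat h\circ g_0$, then the $\T$-average of $f_j\circ g^{-1}$ is equal
on $Y^\circ$ to the pull-back of $\Pi(F_j\circ h^{-1})$. Moreover, $\pi_a$ takes $\nu_{\lambda_a}$ to the normalised area.
By Lemma~\ref{equi}, we can choose $h$ so that, for all $j\le n$, this $\T$-average differs from its mean value
by less than $\frac1n$ in $L^2(\nu_{\lambda_a})$.

Apply Lemma~\ref{step} to this $g$ with $m'=m$. We claim that $g_k^*\lambda_{a_k}\in\OO_n$ for large~$k$.

The map $g_k$ is the identity on a $\T$-invariant neighbourhood of~$\Gamma$, so the Reeb flow of $g_k^*\lambda_{a_k}$
is equal to $\phi_t^{a_k}$ there. By Example~\ref{KatokReturn}, condition (a) holds as soon as $\pi q_k>n$.
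All orbits in $Y^\circ$ have minimal period $2\pi q_k$, which gives~(b).

For (c), take $T=2\pi q_k$ and change variables by~$g_k$. The time average becomes
$$
z\longmapsto\frac1{2\pi}\int_0^{2\pi}\frac1{q_k}\sum_{i=1}^{q_k}
f_j\circ g_k^{-1}\Bigl(\bigl(s,\,a_ks+\tfrac{2\pi i}{q_k}\bigr)\cdot z\Bigr)\,ds .
$$
These are Riemann sums in the variable $\theta$, and they converge uniformly to the $\T$-average of $f_j\circ g^{-1}$.
Since $\lambda_{a_k}\to\lambda_a$, condition (c) follows from the choice of~$h$.
\end{proof}

\subsection{Passing to the limit}

\begin{thm}
\label{main}
Let $X$ be a non-empty, at most countable subset of the equator in~$S^2$. Every $C^\infty$-neighbourhood
of the round metric contains a Finsler metric with the following properties:
\begin{enumerate}
\item[(i)] For all $x,y\in X$, every geodesic issuing from $x$ passes through $y$ at some positive time.
\item[(ii)] For every $x\in X$, the first return time $\ell_x$ is finite and unbounded.
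\item[(iii)] The only prime closed geodesics are the two orientations of the equator,
and the geodesic flow is ergodic for the Liouville measure.
\end{enumerate}
\end{thm}

\begin{proof}
Identify the space of contact forms $e^f\lambda_0$ with $C^\infty(Y)$ and fix a complete metric defining its topology.
Let $\mathcal B_0$ be a closed ball centred at~$\lambda_0$. Take it so small that all its elements define Finsler metrics
that lie in the given neighbourhood and have no geodesic loops of length at most~$1$. The last condition is open. Indeed, it holds whenever
$$
Y\times[0,1]\ni(z,t)\longmapsto\bigl(\text{base point of }z,\ \phi^\lambda_t(z)\bigr)\in S^2\times Y
$$
is an embedding, and this map is an embedding for $\lambda=\lambda_0$.

Enumerate the triples $(x,y,u_0)$ with $x,y\in X$ and rational $u_0\in(0,1)$.
Start with $\lambda^{(0)}=\lambda_0\in\PP$ and the empty return system~$S_0$.
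Suppose that we have a form $\lambda^{(n-1)}\in\PP$, a return system $S_{n-1}$ for it,
and a closed ball $\mathcal B_{n-1}$ centred at it. Apply Proposition~\ref{cover} to the $n$-th triple
and then apply Proposition~\ref{long}. This gives a form $\lambda^{(n)}\in\PP\cap\OO_n$ in the interior of $\mathcal B_{n-1}$
with a return system $S_n$ extending~$S_{n-1}$. Choose a closed ball
$\mathcal B_n\subset\mathcal B_{n-1}\cap\OO_n$ of radius less than $2^{-n}$ centred at~$\lambda^{(n)}$.

The forms $\lambda^{(n)}$ converge to a contact form $\lambda\in\mathcal B_0$ that belongs to every~$\OO_n$.
Let us check that the corresponding Finsler metric has the stated properties.

\smallskip
(i) Each triple $(K_i,L_i,t_i)$ appearing in the construction belongs to $S_n$ for all large~$n$.
Its time $t_i$ does not depend on $n$, and therefore $\phi^\lambda_{t_i}(K_i)\subseteq L_i$.
For all $x,y\in X$, the arcs $K_i$ with $L_i\subset\Lambda_y$ cover $\Lambda_x\cap Y^\circ$.
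So every non-equatorial geodesic from $x$ reaches~$y$.
The two circles in $\Gamma$ are Reeb orbits for every form in $\PP$ and hence for~$\lambda$.
Thus, the two remaining geodesics from $x$ run around the equator and also reach~$y$.

\smallskip
(ii) Finiteness is the case $y=x$ of~(i). There are no loops of length at most $1$, so condition (a)
shows that $\sup\ell_{x_j}>n$ for all $n\ge j$.

\smallskip
(iii) A periodic point in $Y^\circ$ would have a period $t\ge1$, contrary to condition (b) for large~$n$.
Finally, let $E$ be the orthogonal projection of $L^2(\nu_\lambda)$ onto the subspace of flow invariant functions.
It takes the same value on a function and on its time averages. So condition (c) implies that
$$
\Bigl\|Ef_j-\int_Yf_j\,d\nu_\lambda\Bigr\|_{L^2(\nu_\lambda)}<\frac1n\quad\text{for all } n\ge j.
$$
Hence, $Ef_j$ is constant for every $j$. The functions $f_j$ are dense in $L^2(\nu_\lambda)$, so the flow is ergodic.
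\end{proof}

\begin{cor}
For every $x\in S^2$, there is a smooth Finsler metric on $S^2$ that makes it a $Z^x$-manifold
with unbounded first return time. In particular, it is not a $Y^x_l$-manifold for any $l>0$.
\end{cor}

\begin{rem}
The proof shows that $\ell_x$ is bounded on every compact set of non-equatorial directions.
So local boundedness can fail only at two points of the unit circle in~$T_xS^2$.
Note also that for certain times $t>0$, the circles $\phi^\lambda_t(\Lambda_x)$ and $\Lambda_x$ share an arc
without being equal. Such a flow cannot be real analytic, which is consistent with the Riemannian result of~\cite{Ba}.
\end{rem}

\begin{rem}
A reversible Finsler metric on $S^2$ has infinitely many closed geodesics~\cite{DMMS}.
Hence, the metrics in Theorem~\ref{main} are not reversible. A counterexample among
Riemannian surfaces, if there is one, would have to have different dynamics.
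\end{rem}

\end{document}
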